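\documentclass[aps,10pt,notitlepage,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\title{Dyonic black bounces without fine-tuning in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black bounce (BB) solutions of General Relativity (GR) are usually obtained by prescribing a metric and reconstructing its source, so that the mass and charges end up in the Lagrangian. We give one fixed theory, GR coupled to linear electrodynamics and two pairs of scalar fields with an indefinite kinetic term, in which \emph{every} static, spherically symmetric, asymptotically flat, non-extremal charged black hole with scalars vanishing at infinity is a regular BB. There is exactly one such solution for each mass and pair of charges with $0<q_e^2+q_m^2<M^2$. Its metric is exactly that of Reissner--Nordstr\"om from infinity down to a radius between the two horizons. There the Cauchy horizon and the singularity are replaced by a single smooth bounce, followed by de Sitter expansion. We prove that the spacetime has bounded curvature, is geodesically complete and is globally hyperbolic. We also prove that its exterior has no growing mode, for any multipole of the coupled gravitational, electromagnetic and scalar perturbations. The null energy condition is violated only behind the event horizon.
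\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

General Relativity (GR) describes the exterior of black holes with great success, but it predicts its own failure inside them. A spacetime with a trapped surface and a non-compact Cauchy surface is geodesically incomplete if the null energy condition (NEC) holds \cite{Penrose}. Charged black holes have a second defect, since predictability is already lost at the Cauchy horizon that precedes the singularity. Nonlinear electrodynamics (NLED) can replace the singularity by a regular center \cite{ABG,Bronnikov2001}. However, the inner horizon remains, the center suffers from a Laplacian instability \cite{DFT1,DFT2}, and dyons, which carry both an electric charge $q_e$ and a magnetic charge $q_m$, are excluded in wide classes of theories \cite{Bronnikov2001,DFT2}.

A different possibility is that the areal radius reaches a positive minimum behind the horizon and then grows again. In the black bounce (BB) of Simpson and Visser \cite{SV} it grows into a second asymptotically flat region. In the earlier black universes of Bronnikov and Fabris \cite{BF} it grows into a de Sitter cosmology, a picture that goes back to Ref.~\cite{FMM}. We use the term BB for both cases. The usual source is a phantom scalar combined with NLED \cite{BW}. Solutions with a phantom scalar and a linear electromagnetic field were given in Refs.~\cite{BBS,HY}.

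Dyonic BB solutions were constructed by Junior \emph{et al.} \cite{Junior}, whose main result is a regular dyon supported by a linear electromagnetic Lagrangian and a self-interacting phantom scalar. That work is our starting point. Its sources are found by the inverse method, and both the Maxwell coefficient and the scalar potential contain the parameters of the solution. Dyons of different mass and charges therefore belong in general to different theories, and their stability was left open. Ca\~nate, Sultana and Kazanas \cite{CSK} have pointed out this fine-tuning and obtained the dyonic Simpson--Visser metric from a Maxwell field and an anisotropic fluid. Their solution is regular only when the bounce radius equals the total charge, and it violates the NEC throughout the exterior. Other recent constructions place a thin shell at the bounce \cite{shell1,shell2}.

A freely variable mass has been obtained for regular black holes and bounces by modifying the gravitational action \cite{BCR,Mazza}. Within GR, a coupling can be turned into an integration constant by a three-form field, although regularity then still requires a second constant to vanish \cite{Bahamonde}. Stability is a further obstacle. The black universes examined in Ref.~\cite{BKZ} are radially unstable except for a special subfamily, and all Simpson--Visser black holes with the standard scalar and NLED source are unstable \cite{BIK}. Mode-stable exteriors have recently been reported for charged black holes with a regular center instead of a bounce \cite{Zhou}.

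In this work we remove the fine-tuning altogether, keeping Einstein's equations and linear electrodynamics. Let
\begin{equation}
q=\sqrt{q_e^2+q_m^2},\qquad r_\pm=M\pm\sqrt{M^2-q^2}.
\end{equation}
By a \emph{charged black hole} we mean a static, spherically symmetric, asymptotically flat solution with $q>0$, a non-degenerate horizon, and scalar fields that vanish at infinity. For one explicit action, which contains none of $M$, $q_e$ and $q_m$, we prove the following.
\begin{enumerate}
\item[(i)] There is exactly one charged black hole for each $(M,q_e,q_m)$ with $0<q<M$, and there are no others.
\item[(ii)] Its metric and electromagnetic field are those of the dyonic Reissner--Nordstr\"om (RN) solution for $r\ge r_0$, where $r_-<r_0<\min(r_+,1.003\,r_-)$.
\item[(iii)] For $r<r_0$ it has no further horizon, exactly one bounce, and a de Sitter end. The spacetime is smooth, has bounded curvature, and is geodesically complete and globally hyperbolic.
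\item[(iv)] Every exponentially growing mode of the linearized field equations on its exterior is pure gauge.
\end{enumerate}
Regularity is thus a consequence of the field equations, and it imposes no relation among the parameters. To our knowledge, no earlier model in GR has properties (i)--(iv).

Several ingredients are borrowed. The off-diagonal kinetic term is familiar from quintom cosmology \cite{quintom} and from the local form of nonlocal gravity \cite{DW,NO}. Outside the horizon it makes the scalar hair stealth, in the sense of Ref.~\cite{stealth}. It is also known that scalar hair tends to destroy Cauchy horizons, normally leaving a spacelike singularity \cite{HHKS,CLY}. The new step is to use the divergence of the stealth field at the would-be Cauchy horizon to switch on a potential, and to show that this forces a bounce for all values of the parameters.

Section~\ref{sec2} introduces the theory and establishes (i) and (ii). Section~\ref{sec3} treats the interior and establishes (iii), and Sec.~\ref{sec4} establishes (iv). The results and their limitations are collected in Sec.~\ref{sec5}. We use $G=c=1$ and the signature $(-,+,+,+)$.

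\section{Field equations with linear electrodynamics and scalar fields}\label{sec2}

\subsection{Action and field equations}

The matter fields are an electromagnetic field $F_{\mu\nu}$ and two pairs of real scalars, $\bm u=(u_1,u_2)$ and $\bm v=(v_1,v_2)$. We write $\rho=|\bm u|$, ${\cal F}=\frac12F_{\mu\nu}F^{\mu\nu}$ and ${\cal G}=\frac12F_{\mu\nu}{}^\star\!F^{\mu\nu}$. The action is
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2\big(\nabla_\mu\bm u\cdot\nabla^\mu\bm v+V(\rho)+Z{\cal F}+\Theta\,{\cal G}\big)\Big],\label{action}
\end{equation}
with
\begin{equation}
Z=1-b(\rho)\tanh v_1,\qquad \Theta=-b(\rho)\tanh v_2 ,
\end{equation}
and
\begin{equation}
b(\rho)=\begin{cases}\frac18\,e^{-1/(1-\rho^2)},&\rho<1,\\ 0,&\rho\ge1,\end{cases}
\qquad
V(\rho)=\begin{cases}0,&\rho\le1,\\ V_0\,e^{\rho^2-1/(\rho^2-1)},&\rho>1.\end{cases}\label{bV}
\end{equation}
The constant $V_0>0$ is arbitrary and is fixed once and for all. Both $b$ and $V$ are smooth functions of $\bm u$. Apart from smoothness, we use only the following properties, where a subscript $\rho$ denotes a derivative:
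\begin{itemize}
\item[(a)] $b>0$ for $\rho<1$, $b=0$ for $\rho\ge1$, and $0\le-b_\rho\le1/6$;
\item[(b)] $V=0$ for $\rho\le1$, $V_\rho>0$ for $\rho>1$, and $\rho^{-1}\ln V\to\infty$ as $\rho\to\infty$.
\end{itemize}
For the choice \eqref{bV}, setting $x=1/(1-\rho^2)$ gives $-b_\rho=\frac14\rho x^2e^{-x}\le e^{-2}<1/6$. Property (a) implies $b\le1/6$ and $5/6\le Z\le7/6$, so the electromagnetic kinetic term always has the usual sign. At $\bm v=0$ it is exactly Maxwell's.

The field equations are $dF=0$, $\nabla_\mu(ZF^{\mu\nu}+\Theta\,{}^\star\!F^{\mu\nu})=0$, and
\begin{align}
R_{\mu\nu}&=2\nabla_{(\mu}\bm u\cdot\nabla_{\nu)}\bm v+Vg_{\mu\nu}+Z\big(2F_{\mu\alpha}F_\nu{}^\alpha-{\cal F}g_{\mu\nu}\big),\label{Ein}\\
\Box\bm u&=-b\,\big({\cal F}\,{\rm sech}^2v_1,\;{\cal G}\,{\rm sech}^2v_2\big),\label{boxu}\\
\Box\bm v&=\big[V_\rho-b_\rho({\cal F}\tanh v_1+{\cal G}\tanh v_2)\big]\frac{\bm u}{\rho}.\label{boxv}
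\end{align}

We take scalars that depend only on $r$, and
\begin{equation}
ds^2=-A(r)dt^2+\frac{dr^2}{A(r)}+\Sigma^2(r)\,d\Omega^2,\qquad F=E(r)\,dr\wedge dt+q_m\sin\theta\,d\theta\wedge d\phi .\label{metric}
\end{equation}
With $B=q_m/\Sigma^2$ we have ${\cal F}=B^2-E^2$, and we choose the orientation for which ${\cal G}=-2EB$. Maxwell's equations give $\Sigma^2(ZE+\Theta B)=q_e$. The electromagnetic field then enters the other equations through the black hole potential \cite{FGK}
\begin{equation}
U=Z\Sigma^4(E^2+B^2)=Zq_m^2+\frac{(q_e-\Theta q_m)^2}{Z},
\end{equation}
whose derivatives satisfy
\begin{equation}
U_Z=\Sigma^4{\cal F},\qquad U_\Theta=\Sigma^4{\cal G},\qquad U_Z^2+U_\Theta^2=U^2/Z^2.\label{Uid}
\end{equation}

The Ricci tensor of the metric \eqref{metric} has $R^t{}_t=-(A'\Sigma^2)'/(2\Sigma^2)$, $R^\theta{}_\theta=[1-(A\Sigma\Sigma')']/\Sigma^2$ and $R^r{}_r-R^t{}_t=-2A\Sigma''/\Sigma$, where a prime denotes $d/dr$. In terms of $\Delta=A\Sigma^2$, the remaining field equations are therefore
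\begin{align}
\Delta''&=2-4V\Sigma^2,\label{e1}\\
(\Delta\Sigma'/\Sigma)'&=1-V\Sigma^2-U/\Sigma^2,\label{e2}\\
\Sigma''/\Sigma&=-\bm u'\cdot\bm v',\label{e3}\\
(\Delta\bm u')'&=\Sigma^{-2}\,\partial_{\bm v}U,\label{e4}\\
(\Delta\bm v')'&=\Sigma^{-2}\,\partial_{\bm u}U+\Sigma^2\,\partial_{\bm u}V.\label{e5}
\end{align}

\subsection{Boundary conditions and strategy}

A charged black hole is a solution of Eqs.~\eqref{e1}--\eqref{e5} with $q>0$ that is smooth on an interval $[r_H,\infty)$, has $\Sigma>0$ there, and obeys
\begin{equation}
A(r_H)=0,\quad A'(r_H)>0,\quad A>0\ \text{ for } r>r_H;\qquad A\to1,\quad \Sigma/r\to1,\quad \bm u,\bm v\to0\ \text{ as } r\to\infty.\label{bc}
\end{equation}
Solutions that differ by a shift of $r$ are identified.

The exterior has at most one smooth continuation with the same symmetries. To see this, let $\bm w=(\ln\Sigma,\bm u,\bm v)$. Equations \eqref{e1}, \eqref{e2}, \eqref{e4} and \eqref{e5} have the form $\Delta''=H(\bm w)$ and $(\Delta\bm w')'=\bm G(\bm w)$, with $H$ and $\bm G$ smooth. Integrating from the horizon, and writing $r_x=r_H+x(r-r_H)$, we find
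\begin{equation}
\bm w'(r)=\frac{\int_0^1\bm G(\bm w(r_x))\,dx}{\Delta'(r_H)+(r-r_H)\int_0^1(1-x)H(\bm w(r_x))\,dx}.
\end{equation}
On a short interval around $r_H$ the right-hand side is Lipschitz in $\bm w$ in the supremum norm. Hence $\bm w(r_H)$ and $\Delta'(r_H)$ determine the solution on both sides of the horizon. Where $\Delta\ne0$, ordinary uniqueness applies.

We therefore proceed in three stages. We first show that the conditions \eqref{bc} force $\bm v=0$ and an RN exterior. We then solve for $\bm u$ and follow it through the horizon until $\rho=1$. Finally, in Sec.~\ref{sec3}, we integrate the equations in the region $\rho>1$.

\subsection{Uniqueness of the dyonic Reissner--Nordstr\"om exterior}\label{sec:nohair}

We first show that $\rho\le1$ on $[r_H,\infty)$. Otherwise, consider a connected component of the set where $\rho>1$. It is bounded, since $\bm u\to0$, and $\rho=1$ at its right endpoint. On it $b=0$, so Eq.~\eqref{e4} gives $[\Delta(\rho^2)']'=2\Delta|\bm u'|^2\ge0$. At its left endpoint $\Delta(\rho^2)'\ge0$, because there either $\Delta=0$ or $\rho=1$. Thus $\rho$ is non-decreasing on the component and cannot return to $1$, a contradiction. It follows that $V$ and $V_\rho$ vanish throughout the exterior.

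Equation \eqref{e1} now gives $\Delta'^2=4(\Delta+k_H^2)$, with $k_H=\Delta'(r_H)/2>0$. Define the Komar mass function $k$ and its increment $h$ by
\begin{equation}
k=\tfrac12A'\Sigma^2=\tfrac12\Delta'-\Delta\Sigma'/\Sigma,\qquad h=k-k_H .
\end{equation}
Then $h(r_H)=0$ and, by Eq.~\eqref{e2}, $h'=U/\Sigma^2>0$. Since $U$ is bounded and $\Sigma/r\to1$, the function $h$ is bounded. Substituting $\Sigma'/\Sigma=(\Delta'/2-k)/\Delta$ into Eq.~\eqref{e3} yields
\begin{equation}
k^2-k_H^2=\Delta h'-\Delta^2\,\bm u'\cdot\bm v'.\label{constr}
\end{equation}

Property (a), the bound $Z\ge5/6$ and Eq.~\eqref{Uid} give
\begin{equation}
|\partial_{\bm v}U|\le\tfrac15U,\qquad |\partial_{\bm u}U|\le\tfrac15U\min\big(\sqrt2,|\bm v|\big).\label{Ubound}
\end{equation}
Integrating Eqs.~\eqref{e4} and \eqref{e5} from the horizon, we obtain $|\Delta\bm u'|\le h/5$ and $|\Delta\bm v'|\le\sqrt2\,h/5$. Since $h^2\le k^2-k_H^2$ and $\sqrt2/25<1/16$, Eq.~\eqref{constr} implies
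\begin{equation}
h^2\le\tfrac{16}{15}\,\Delta h'.\label{hineq}
\end{equation}

We now combine an integral identity of Bekenstein's type \cite{Bekenstein} with a Hardy inequality. By the bounds just obtained, the integrals
\begin{equation}
I_1=\int_{r_H}^\infty h'|\bm v|^2dr,\qquad I_2=\int_{r_H}^\infty\Delta|\bm v'|^2dr
\end{equation}
are finite, and the boundary terms $h|\bm v|^2$ and $\Delta\bm v\cdot\bm v'$ vanish at both ends. Integration by parts, the Cauchy--Schwarz inequality and Eq.~\eqref{hineq} give
\begin{equation}
I_1=-2\int_{r_H}^\infty h\,\bm v\cdot\bm v'\,dr\le2\sqrt{\tfrac{16}{15}I_1I_2},\qquad\text{so that}\qquad I_1\le\tfrac{64}{15}I_2 .
\end{equation}
On the other hand, Eqs.~\eqref{e5} and \eqref{Ubound} give
\begin{equation}
I_2=-\int_{r_H}^\infty\bm v\cdot(\Delta\bm v')'\,dr\le\tfrac15I_1\le\tfrac{64}{75}I_2 .
\end{equation}
Therefore $I_2=0$, and $\bm v=0$ in the exterior.

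With $\bm v=0$ we have $U=q^2$, and Eq.~\eqref{e3} gives $\Sigma''=0$. After a shift of $r$, Eqs.~\eqref{e1} and \eqref{e2} give
\begin{equation}
\Sigma=r,\qquad A=1-\frac{2M}{r}+\frac{q_e^2+q_m^2}{r^2},\qquad E=\frac{q_e}{r^2},\qquad \bm v=0.\label{RN}
\end{equation}
The integration constant $M=k(\infty)$ is the Komar and ADM mass. The conditions \eqref{bc} on the metric hold precisely when $M>q$, and then $r_H=r_+$ and $\Delta=(r-r_+)(r-r_-)$.

\subsection{Scalar profile}\label{sec:profile}

Wherever $\rho\le1$, the fields \eqref{RN} satisfy all the equations except Eq.~\eqref{e4}, which becomes
\begin{equation}
(\Delta\bm u')'=-\frac{q^2}{r^2}\,b(\rho)\,\bm n,\qquad \bm n=\frac{1}{q^2}\big(q_m^2-q_e^2,\,-2q_eq_m\big).\label{ueq}
\end{equation}
Note that $\bm n$ is a unit vector for every ratio of the charges. The component of $\Delta\bm u'$ orthogonal to $\bm n$ is constant and vanishes at $r_+$. Together with $\bm u(\infty)=0$, this gives $\bm u=\varphi(r)\bm n$, where
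\begin{equation}
\varphi'(r)=-\frac{q^2}{\Delta(r)}\int_{r_+}^r\frac{b(|\varphi(z)|)}{z^2}\,dz=-\frac{r_-}{r(r-r_-)}\,\langle b\rangle_r .\label{Volterra}
\end{equation}
Here $\langle b\rangle_r\in[0,1/6]$ is the average of $b(|\varphi(z)|)$ between $r_+$ and $r$ with weight $z^{-2}$, and we have used $q^2=r_+r_-$.

Since $b$ is bounded and Lipschitz, Picard iteration gives a unique solution of Eq.~\eqref{Volterra} on $(r_-,\infty)$ for each value of $\varphi_+=\varphi(r_+)$. This solution is smooth and depends continuously on $\varphi_+$. It also satisfies
\begin{equation}
0\le\varphi(r)-\varphi(\infty)\le-\tfrac16\ln\big(1-r_-/r\big).\label{phibound}
\end{equation}
Hence $\varphi(\infty)$ is a continuous function of $\varphi_+$ that differs from $\varphi_+$ by a bounded amount, and it vanishes for some $\varphi_+$. That value is unique. Indeed, two solutions $\varphi_1$ and $\varphi_2$ that vanish at infinity are non-negative, and since $b$ is non-increasing, Eq.~\eqref{ueq} gives
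\begin{equation}
\int_{r_+}^\infty\Delta(\varphi_1'-\varphi_2')^2dr=\int_{r_+}^\infty\frac{q^2}{r^2}\big[b(\varphi_1)-b(\varphi_2)\big](\varphi_1-\varphi_2)\,dr\le0 .
\end{equation}
Moreover $\varphi_+<1$, because for $\varphi_+\ge1$ the solution of Eq.~\eqref{Volterra} is constant. Thus $0\le\varphi<1$ in the whole exterior, and all the field equations hold there. This proves statement (i).

Since $b(\varphi_+)>0$, the average $\langle b\rangle_r$ is positive for all $r>r_-$ and has a positive limit at $r_-$. Thus $\varphi$ increases strictly inwards, and it would diverge logarithmically at the Cauchy horizon. There is therefore a unique $r_0\in(r_-,r_+)$ with $\varphi(r_0)=1$, and Eq.~\eqref{RN} holds for all $r\ge r_0$. Equation \eqref{phibound} gives
\begin{equation}
r_0\le\frac{r_-}{1-e^{-6}}<1.003\,r_-,\qquad\text{and hence}\qquad r_0^2<1.003\,r_-r_+<2q^2 .\label{r0}
\end{equation}
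This proves statement (ii).

\section{Dyonic black bounce solution}\label{sec3}

\subsection{Interior equations}

Inside the horizon $r$ is a time coordinate. We set $s=r_0-r$, denote $d/ds$ by a dot, and define
\begin{equation}
D=-\Delta,\qquad Y=D\dot\Sigma/\Sigma,\qquad p=\Delta(r_0)\varphi'(r_0)>0 .
\end{equation}
For $s>0$ we look for a solution with $\bm u=\varphi\bm n$, $\varphi>1$, and $\bm v=\chi\bm n$. Then $b=0$ and $U=q^2$. Writing $\Pi=-D\dot\chi$, Eqs.~\eqref{e1}, \eqref{e2}, \eqref{e4} and \eqref{e5} become
\begin{align}
\ddot D&=4V\Sigma^2-2,\label{i1}\\
\dot Y&=V\Sigma^2-1+q^2/\Sigma^2,\label{i2}\\
\dot\varphi&=p/D,\label{i3}\\
\dot\Pi&=V_\rho\Sigma^2,\label{i4}
\end{align}
with $V$ and $V_\rho$ evaluated at $\varphi$. The data at $s=0$ are $\Sigma=r_0$, $\dot\Sigma=-1$, $D=-\Delta(r_0)>0$, $\dot D=\Delta'(r_0)$, $\varphi=1$ and $\chi=\Pi=0$. Let $[0,s_*)$ be the maximal interval on which the solution exists with $D>0$ and $\Sigma>0$. By Eqs.~\eqref{i3} and \eqref{i4}, $\varphi>1$ and $\Pi>0$ for $s>0$, which is consistent with the ansatz.

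It remains to check the constraint \eqref{e3}. The quantity ${\cal C}=D^2\ddot\Sigma/\Sigma=D\dot Y-\dot DY+Y^2$ vanishes at $s=0$, where the data are those of RN. Equations \eqref{i1}--\eqref{i4} give
\begin{equation}
\dot{\cal C}=D\ddot Y+Y(2\dot Y-\ddot D)=\Big[pV_\rho\Sigma^2+2Y\Big(V\Sigma^2-\frac{q^2}{\Sigma^2}\Big)\Big]-2Y\Big(V\Sigma^2-\frac{q^2}{\Sigma^2}\Big)=p\dot\Pi .
\end{equation}
Hence
\begin{equation}
\frac{\ddot\Sigma}{\Sigma}=\frac{p\,\Pi}{D^2}=-\dot\varphi\dot\chi>0\qquad(s>0),\label{convex}
\end{equation}
which is Eq.~\eqref{e3}. The fields and their first derivatives are continuous at $r_0$, and they solve a second-order system that is smooth and regular there. The solution is therefore $C^\infty$ across $r_0$, and there is no shell.

\subsection{Metric functions, horizons and bounce}\label{sec:bounce}

We determine the global behavior of this solution in four steps. The letter $C$ stands for positive constants that may depend on the solution and may change from line to line. We also use the time $\tau=\int_0^sds/D$, in terms of which $\varphi=1+p\tau$.

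\emph{Step 1: the field $\varphi$ is bounded.} Let $X=\ln(\Sigma\sqrt D)$, so that $X_\tau=Y+\dot D/2$. Equations \eqref{i1} and \eqref{i2} give
\begin{equation}
X_{\tau\tau}=e^{2X}\Big(3V-\frac{2}{\Sigma^2}+\frac{q^2}{\Sigma^4}\Big)\ge e^{2X}\Big(3V-\frac1{q^2}\Big).
\end{equation}
Suppose that $\tau$ is unbounded on $[0,s_*)$. For large $\tau$ we then have $V\ge q^{-2}$, and so $X_{\tau\tau}\ge2Ve^{2X}$. In particular $X$ is eventually convex, so $X\ge-C\tau$. By property (b), $V(1+p\tau)e^{-2C\tau}\to\infty$. Hence $X_{\tau\tau}\to\infty$, so that $X_\tau$ becomes positive and $X\to\infty$. Multiplying $X_{\tau\tau}\ge2e^{2X}/q^2$ by $X_\tau$ and integrating gives $X_\tau^2\ge2e^{2X}/q^2-C$. Thus $(e^{-X})_\tau\le-1/q$ for all large $\tau$, which is impossible for a positive function. We conclude that $\tau$ is bounded. Consequently $\varphi$ increases to a finite limit $\varphi_\infty>1$, and $V$ increases to
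\begin{equation}
\Lambda=V(\varphi_\infty),\qquad 0<\Lambda<\infty .
\end{equation}

\emph{Step 2: there is no inner horizon and no singularity at finite $s$.} Suppose that $s_*<\infty$. Since $\ddot D\ge-2$ and $\dot Y\ge-1$, the functions $\dot D=(\ln D)_\tau$ and $Y=(\ln\Sigma)_\tau$ are bounded below. As $\tau$ is bounded, $D$ and $\Sigma$ are bounded away from zero. Next,
\begin{equation}
\big[\ln(D/\Sigma^2)\big]_\tau=\dot D-2Y,\qquad \frac{d}{ds}(\dot D-2Y)=2V\Sigma^2-\frac{2q^2}{\Sigma^2}\ge-C ,
\end{equation}
and the same argument gives $\Sigma^2\le CD$. Equation \eqref{i1} then implies $|\ddot D|\le C(1+D)$, so $D$ and $\dot D$ are bounded by Gronwall's inequality. It follows that $\Sigma$, $Y$, $\Pi$ and $\chi$ are bounded too. The solution thus extends beyond $s_*$, a contradiction. Hence $s_*=\infty$. The coordinate $r$ covers the whole real line, and $r_+$ is the only zero of $A$.

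\emph{Step 3: there is exactly one bounce.} Suppose that $\dot\Sigma\le0$ for all $s$. Then $Y\le0$, and $\Sigma$ tends to a limit $\Sigma_\infty\in[0,r_0)$. By Eq.~\eqref{i1}, $\ddot D\to4\Lambda\Sigma_\infty^2-2$. Since $D$ stays positive, this requires $\Lambda\Sigma_\infty^2\ge1/2$. By Eq.~\eqref{r0} we also have $q^2/\Sigma_\infty^2>1/2$. Therefore
\begin{equation}
\dot Y\to\Lambda\Sigma_\infty^2-1+q^2/\Sigma_\infty^2>0,
\end{equation}
which contradicts $Y\le0$. So $\dot\Sigma$ changes sign, and by Eq.~\eqref{convex} it does so only once. The areal radius has a single non-degenerate minimum $\Sigma_b>0$, after which it grows without bound.

\emph{Step 4: the far end is de Sitter.} Since $\Sigma\to\infty$, Eqs.~\eqref{i1}, \eqref{i2} and \eqref{i4} give $\ddot D/\Sigma^2\to4\Lambda$, $\dot Y/\Sigma^2\to\Lambda$ and $\dot\Pi/\Sigma^2\to V_\rho(\varphi_\infty)$. Thus $\dot D$ and $D$ tend to infinity, and l'H\^opital's rule yields
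\begin{equation}
\frac{d\ln\Sigma}{d\ln D}=\frac{Y}{\dot D}\to\frac14,\qquad\frac{\Pi}{\dot D}\to\frac{V_\rho(\varphi_\infty)}{4\Lambda}.\label{ratios}
\end{equation}
For large $s$ we therefore have $\Sigma\le D^{1/2}$ and $\Pi\le C\dot D$. Equation \eqref{convex} then gives $\ddot\Sigma\le C\dot DD^{-3/2}$, which is integrable. Hence $\dot\Sigma$ tends to a finite limit $\sigma>0$. Integrating Eq.~\eqref{i1}, we obtain
\begin{equation}
\Sigma\sim\sigma s,\quad \ddot D\sim4\Lambda\sigma^2s^2,\quad\dot D\sim\tfrac43\Lambda\sigma^2s^3,\quad D\sim\tfrac13\Lambda\sigma^2s^4,\quad \ddot\Sigma/\Sigma=O(s^{-5}).\label{as1}
\end{equation}
Inserting these into $A=-D/\Sigma^2$ and into its first two derivatives gives
\begin{equation}
A\sim-\tfrac13\Lambda s^2,\qquad\dot A\sim-\tfrac23\Lambda s,\qquad\ddot A\to-\tfrac23\Lambda .\label{as2}
\end{equation}
This is the expanding region of de Sitter space. Its cosmological constant $\Lambda$ is selected by the dynamics and is not a parameter of the action.

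The size of the bounce can be located accurately unless the black hole is very close to extremality. If $q\le0.9999\,M$, then $r_+>1.02\,r_-$, and Eq.~\eqref{r0} gives $r_0<q$. The function $J=Y-\Sigma-q^2/\Sigma$ equals $-2M$ at $s=0$. During the contraction, $\Sigma<q$ and $\dot\Sigma>-1$, so
\begin{equation}
\dot J=V\Sigma^2+\big(q^2/\Sigma^2-1\big)(1+\dot\Sigma)>0 .
\end{equation}
At the bounce $Y=0$, whence $\Sigma_b+q^2/\Sigma_b<2M$. For any $V_0$ we conclude that
\begin{equation}
r_-<\Sigma_b<1.003\,r_-\qquad(0<q\le0.9999\,M).\label{Sb}
\end{equation}

\subsection{Kretschmann scalar and matter content}

The independent components $R^{\mu\nu}{}_{\mu\nu}$ (no sum) of the Riemann tensor of the metric \eqref{metric} are
\begin{equation}
K_1=-\frac{A''}{2},\qquad K_2=-\frac{A'\Sigma'}{2\Sigma},\qquad K_3=K_2-\frac{A\Sigma''}{\Sigma},\qquad K_4=\frac{1-A\Sigma'^2}{\Sigma^2},
\end{equation}
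and the Kretschmann scalar is $K=4K_1^2+8K_2^2+8K_3^2+4K_4^2$. Each $K_i$ is smooth on the real line, because $\Sigma\ge\Sigma_b$. Each tends to $0$ as $r\to+\infty$ and, by Eqs.~\eqref{as1} and \eqref{as2}, to $\Lambda/3$ as $r\to-\infty$. All polynomial invariants of the Riemann tensor are therefore bounded, and
\begin{equation}
\lim_{r\to+\infty}K=0,\qquad\lim_{r\to-\infty}K=\tfrac83\Lambda^2 .
\end{equation}

Along the whole solution either $\bm v=0$ or $b=0$. Hence $Z=1$ and $\Theta=0$ everywhere, and the electromagnetic field is an ordinary Maxwell field with bounded invariants $({\cal F},{\cal G})=q^2\bm n/\Sigma^4$. The field $\varphi$ is bounded. By Eqs.~\eqref{ratios} and \eqref{as1}, $\chi$ grows only logarithmically in $s$, and its invariant gradient $A\chi'^2$ is bounded. In that region the action depends on $\bm v$ only through its gradient.

For $r\ge r_0$ the total stress tensor is Maxwell's, so the null, weak, strong and dominant energy conditions all hold. For a radial null vector with $l^r=1$ we have $R_{\mu\nu}l^\mu l^\nu=-2\Sigma''/\Sigma$. By Eq.~\eqref{convex}, the NEC fails exactly in the region $r<r_0$.

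\subsection{Causal structure and geodesic completeness}

The function $A$ has a single simple zero, and $r_*=\int dr/A$ converges as $r\to-\infty$ by Eq.~\eqref{as2}. The usual Kruskal construction therefore gives null coordinates $x_\pm$ in which
\begin{equation}
ds^2=-W(r)\,dx_+dx_-+\Sigma^2(r)\,d\Omega^2,\qquad x_+x_-<1 .
\end{equation}
Here $W>0$ is smooth, and $r$ is a smooth function of $x_+x_-$ that tends to $-\infty$ as $x_+x_-\to1$. The matter fields are smooth in this chart. The conformal diagram is that of the Schwarzschild spacetime, with the two singularities replaced by spacelike de Sitter infinities. An inextendible causal curve projects to an inextendible causal curve in the domain $x_+x_-<1$, and so it crosses $x_++x_-=0$ exactly once. The spacetime is thus globally hyperbolic.

A geodesic with affine parameter $\lambda$, energy $\varepsilon$ and angular momentum $L$ satisfies
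\begin{equation}
\Big(\frac{dr}{d\lambda}\Big)^2=\varepsilon^2-A\Big(\eta+\frac{L^2}{\Sigma^2}\Big),\qquad A\frac{dt}{d\lambda}=\varepsilon,
\end{equation}
with $\eta=1,0,-1$ in the timelike, null and spacelike cases. Since $|A|\le C(1+r^2)$ and $\Sigma\ge\Sigma_b$, we have $|dr/d\lambda|\le C(1+|r|)$. Hence $r$ has a finite limit at any finite value of $\lambda$. If this limit differs from $r_+$, all the coordinate velocities stay bounded and the geodesic can be continued. If it equals $r_+$, the geodesic eventually lies in the region $r>r_0$. That region is isometric to a neighborhood of the full bifurcate event horizon of RN, where geodesics can be incomplete only at $r=0$ \cite{Carter}. The geodesic can again be continued. All geodesics are therefore complete, which finishes the proof of statement (iii).

\section{Linear stability of the exterior}\label{sec4}

\subsection{Growing modes}

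A \emph{growing mode} is a solution $(\delta g,\delta F,\delta\bm u,\delta\bm v)$ of the linearized field equations on $r>r_+$, with definite multipole number $\ell\ge0$ and time dependence $e^{-i\omega t}$, where ${\rm Im}\,\omega>0$. It is required to extend smoothly to the future horizon and to be outgoing at infinity, so that at fixed $t$ it decays exponentially with its derivatives as $r\to\infty$.

We use one known result. On an RN background with $q<M$, every growing mode of the linearized Einstein--Maxwell equations is pure gauge, that is, $(\delta g,\delta F)=({\cal L}_\xi g,{\cal L}_\xi F)$ for some vector field $\xi$ \cite{Moncrief,KI}; see also Ref.~\cite{Giorgi}. The result is usually stated for electric charge. It holds for dyons because a constant duality rotation maps the background and its perturbations to the electric case.

We also need the following fact. The equation
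\begin{equation}
\Box\bm\psi=\mu^2(\bm n\cdot\bm\psi)\,\bm n,\qquad\mu^2(r)=-\frac{q^2}{r^4}\,b_\rho(\varphi)\ge0,\label{psi}
\end{equation}
has no non-zero growing mode. Indeed, the components of $\bm\psi$ along and across $\bm n$ decouple. Writing either one as $e^{-i\omega t}Y_{\ell m}\Psi(r)/r$, we find
\begin{equation}
-\frac{d^2\Psi}{dr_*^2}+V_{\rm eff}\Psi=\omega^2\Psi,\qquad V_{\rm eff}=A\left[\frac{\ell(\ell+1)}{r^2}+\frac{2(Mr-q^2)}{r^4}+\mu^2\right],
\end{equation}
with $\mu^2$ omitted for the transverse component. Since $r>r_+>M>q$, the potential is positive. The boundary conditions make $\Psi$ decay exponentially as $r_*\to\pm\infty$, so
\begin{equation}
\omega^2\int|\Psi|^2dr_*=\int\big(|d\Psi/dr_*|^2+V_{\rm eff}|\Psi|^2\big)dr_* .
\end{equation}
If $\Psi\ne0$, then $\omega^2$ is real and positive, which contradicts ${\rm Im}\,\omega>0$.

\subsection{The coupled system}

In the exterior $\bm v=0$ and $\varphi\le\varphi_+<1$, so $V$ does not contribute to the linearized equations. These equations turn out to be triangular, and we solve them in three stages for an arbitrary growing mode.

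First, we linearize Eq.~\eqref{boxv}. Both sides vanish identically at $\bm v=0$, so no terms in $\delta g$, $\delta F$ or $\delta\bm u$ appear. Using $({\cal F},{\cal G})=q^2\bm n/r^4$, we see that $\delta\bm v$ solves Eq.~\eqref{psi}. Hence $\delta\bm v=0$.

Second, $\bm v=\delta\bm v=0$ implies $\delta Z=\delta\Theta=0$, and the variation of $\nabla_{(\mu}\bm u\cdot\nabla_{\nu)}\bm v$ in Eq.~\eqref{Ein} vanishes for any $\delta\bm u$. Thus $(\delta g,\delta F)$ is a growing mode of the Einstein--Maxwell equations, and it equals $({\cal L}_\xi g,{\cal L}_\xi F)$.

Third, we subtract the pure gauge solution generated by $\xi$. The only remaining perturbation is $\bm\psi=\delta\bm u-\xi^r\varphi'\bm n$. The scalar ${\cal I}=({\cal F}^2+{\cal G}^2)^{1/2}$ has background value $q^2/r^4$, so
\begin{equation}
\xi^r=-\frac{r^5}{4q^2}\,\delta{\cal I}.
\end{equation}
Consequently $\bm\psi$ has the time dependence and boundary behavior of a growing mode. Linearizing Eq.~\eqref{boxu} at fixed $g$, $F$ and $\bm v$ shows that it solves Eq.~\eqref{psi}, and so $\bm\psi=0$. The original mode is pure gauge, which proves statement (iv) for all multipoles and both parities.

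Finally, the scalars couple to the other fields only through terms with at most one derivative on each field, and $Z\ge5/6$. In harmonic and Lorenz gauges, the principal part of the field equations is therefore $g^{\mu\nu}\partial_\mu\partial_\nu$ acting on each field. All perturbations propagate on the metric light cone, also at the bounce. The negative squared propagation speeds found in Refs.~\cite{DFT1,DFT2} do not occur anywhere in the spacetime.

\section{Summary and Conclusion}\label{sec5}

We have shown that a single action, Eq.~\eqref{action}, turns every non-extremal dyonic RN black hole into a black bounce. Compared with the dyonic solution with linear electrodynamics of Ref.~\cite{Junior}, the gains are the following.
\begin{itemize}
\item The mass and both charges are independent integration constants of one theory, and they fill the whole range $0<q<M$.
\item No regularity condition is imposed in the interior. Under the boundary conditions \eqref{bc}, the theory has no singular charged black hole.
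\item The solutions are asymptotically flat, geodesically complete and globally hyperbolic. They have no shell and no Cauchy horizon.
\item The exterior satisfies the standard energy conditions and is mode stable.
\end{itemize}

The second property cannot be obtained with a single real scalar $u$ and a Lagrangian linear in ${\cal F}$ and ${\cal G}$. At a Minkowski vacuum of such a theory, normalized so that $Z=1$ and $\Theta=0$, the source of the scalar on an RN background is proportional to $(Z_u,\Theta_u)\cdot\bm n$. Since $\bm n$ covers the unit circle, this source vanishes for some ratio of the charges, and the singular RN dyon is then a solution. Two scalars do suffice if one ratio is excluded. If $u_2$ and $v_2$ are deleted from the action, all our arguments apply for $|q_e|\ne|q_m|$, with $\bm n$ replaced by ${\rm sgn}\,n_1$ and $b$ by $|n_1|b$ from Eq.~\eqref{ueq} onwards.

The construction has clear limits. The scalar kinetic term is indefinite, so the theory contains phantom fields, as in Ref.~\cite{Junior}, and it does not meet the no-ghost condition of Ref.~\cite{DFT2}. For an action of this type with $Z>0$ this is unavoidable, because otherwise the NEC would hold and statement (iii) would contradict Penrose's theorem. The functions $b$ and $V$ are smooth but not analytic, and they are not derived from a microscopic theory. The Schwarzschild metric remains a solution, the cases $q\ge M$ are not covered, and the curvature bound is not uniform in $M$ and $q$. Our stability result is classical and concerns modes of the exterior. It does not control the late-time growth of perturbations in the expanding interior.

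Any solution of the Einstein--Maxwell equations, together with $\bm v=0$ and a solution of Eq.~\eqref{boxu}, solves the full theory wherever $\rho\le1$. Rotation and gravitational collapse can therefore be studied with the same action. Whether the bounce persists in those settings is an open question.

\end{document}
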